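\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{Global weak solutions for large data in the hyperbolic Keller--Segel system of consumption type with logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth solutions of the hyperbolic Keller--Segel system
\[
\partial_t\rho=-\chi\nabla\cdot(\rho\nabla\log c),\qquad \partial_tc=-\mu c\rho\qquad(\chi,\mu>0)
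\]
can break down in finite time. We prove that global weak solutions exist for data of arbitrary size, on the line and for radial data in every dimension. The data may be unbounded and may contain vacuum. In one dimension we also show that solutions of the Keller--Segel model with equal diffusivities converge, along subsequences, to such a solution as the diffusion vanishes. As a corollary, periodic solutions dissipate all of their entropy on a time scale that does not depend on the diffusion.
\end{abstract}

\section{Introduction}
Cells that consume a chemical and move up its gradient are described by the system
\begin{equation}\label{P}
\partial_t\rho=\kappa\Delta\rho-\chi\nabla\cdot(\rho\nabla\log c),\qquad
\partial_tc=\varepsilon\Delta c-\mu c\rho .
\end{equation}
The unknowns are the cell density $\rho$ and the chemical concentration $c$. The constants $\chi,\mu>0$ measure chemotaxis and consumption, and $\kappa,\varepsilon\ge0$ are diffusivities. Models of this form go back to Keller and Segel \cite{KS}, and the case $\varepsilon=0$ was proposed in \cite{LSN} for the onset of tumor angiogenesis. Neglecting diffusion leads to
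\begin{equation}\label{H}
\partial_t\rho=-\chi\nabla\cdot(\rho\nabla\log c),\qquad \partial_tc=-\mu c\rho .
\end{equation}
After multiplying $\rho$ by a constant, we may assume that $\chi\mu=1$. In the variables $\phi=-\chi\log c$ and $q=\nabla\phi$, we then have $\partial_t\phi=\rho$ and
\begin{equation}\label{H'}
\partial_t\rho=\nabla\cdot(\rho q),\qquad \partial_tq=\nabla\rho .
\end{equation}
Our subject is the evolution of large solutions of \eqref{H} beyond the formation of singularities.

\subsection{Previous works}
Jeong and Kang \cite{JK} found finite-time singularities in inviscid consumption models when the initial density vanishes at a point. Na \cite{Na} proved local well-posedness of \eqref{H} for positive data, and produced positive data that blow up in every dimension. In his one-dimensional examples, $\rho$ and $q$ stay bounded while their derivatives diverge. His stated motivation was the rapid growth of norms expected in \eqref{P} when diffusion is weak.

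The known results on weak solutions concern special or small data in one dimension. Rascle \cite{Ra} studied the Riemann problem. For data of small total variation away from vacuum, Glimm's theorem \cite{Gl} gives global solutions, and Bianchini and Bressan \cite{BB} give convergence of artificial viscosity. Chen and Zeng \cite{CZ} constructed small $BV$ solutions in the presence of logistic growth. On the parabolic side, weak traveling waves satisfy a contraction property \cite{CKKV}, and the limit $\varepsilon\to0$ with $\kappa$ fixed is treated in \cite{PRZ}. We know of no global existence theorem for \eqref{H} with general large data, even for $d=1$.

The usual tool for large data is compensated compactness, due to Murat and Tartar \cite{Ta} and developed for systems by DiPerna \cite{DP}. It has been carried out for isentropic gas dynamics \cite{LPT,LPS}, including unbounded and radial solutions \cite{LW,CP}, and for other systems with quadratic flux \cite{Ru,Zh}. Three obstacles arise for \eqref{H'}. First, the \emph{superlevel} sets of the Riemann invariants are the convex ones, so the maximum principle gives no upper bound on $\rho$. Second, the natural entropy controls only $\rho\log\rho+|q|^2$, which does not make the flux $\rho q$ integrable. Third, genuine nonlinearity fails at vacuum.

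\subsection{Main results and Discussion}
The blow-up results leave the following questions open.
\begin{itemize}
\item[\textbf{Q1.}] Do large solutions of \eqref{H} continue for all time in a weak sense?
\item[\textbf{Q2.}] Does \eqref{H} still describe weakly diffusive chemotaxis after the blow-up time?
\item[\textbf{Q3.}] Which data lead to norm growth in \eqref{P} as diffusion vanishes, and at what rate?
\end{itemize}

Fix $\bar\rho>0$, write $U=(\rho,q)$, and set
\[
\eta^*(U)=\rho\log\frac{\rho}{\bar\rho}-\rho+\bar\rho+\frac{|q|^2}{2},\qquad F^*(U)=\rho q\log\frac\rho{\bar\rho}.
\]
Let $\Omega=\R$ if $d=1$, and $\Omega=\R^d\setminus\{0\}$ if $d\ge2$. We consider data $(\rho_0,\phi_0)$, radial if $d\ge2$, such that $U_0=(\rho_0,\nabla\phi_0)$ satisfies
\begin{equation}\label{data}
\rho_0\ge0,\qquad\phi_0\in H^1_\loc(\R^d),\qquad \sup_{L\ge1}L^{-d}\int_{B_L}\eta^*(U_0)\,dx<\infty .
\end{equation}
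This class includes all bounded $U_0$ and all data of finite entropy. We call $(\rho,\phi)$, with $\rho\ge0$ and $q=\nabla\phi$, a \emph{global admissible solution} if the following hold.
\begin{itemize}
\item[(i)] $\eta^*(U)\in L^\infty_\loc([0,\infty);L^1_\loc(\R^d))$ and $\rho^2+\rho|q|^2\in L^1_\loc(\Omega\times[0,\infty))$.
\item[(ii)] $\phi(t)=\phi_0+\int_0^t\rho\,ds$, and for all $\varphi\in C_c^\infty(\R^d\times[0,\infty))$,
\begin{equation}\label{weak}
\iint(\rho\,\partial_t\varphi-\rho q\cdot\nabla\varphi)+\int\rho_0\varphi(\cdot,0)=0 .
\end{equation}
If $d\ge2$, the flux integral means the limit as $\delta\to0$ of the integral over $\{|x|>\delta\}$.
\item[(iii)] There is $0\le\e\in L^1_\loc(\Omega\times[0,\infty))$, vanishing a.e.\ on $\{\rho>0\}$, such that
\[
\iint\big((\eta^*(U)+\e)\partial_t\varphi-F^*(U)\cdot\nabla\varphi\big)+\int\eta^*(U_0)\varphi(\cdot,0)\ge0
\quad\text{for all }0\le\varphi\in C_c^\infty(\Omega\times[0,\infty)).
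\]
\end{itemize}
The function $\e$ records possible oscillations of $q$ inside the vacuum. It does not enter the equations. If vacuum does not occur, (iii) is the usual entropy inequality.

\begin{theorem}[Global existence for large data]\label{thm1}
Let $d\ge1$, and let $(\rho_0,\phi_0)$ satisfy \eqref{data} and be radial if $d\ge2$. Then there is a global admissible solution with these data. It satisfies
\[
\int\eta^*(U(t))\,dx\le\int\eta^*(U_0)\,dx\qquad\text{for a.e. }t>0,
\]
and $c=e^{-\phi/\chi}$ is continuous and positive on $\Omega\times[0,\infty)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} answers \textbf{Q1} on the line and in radial symmetry. In particular, it continues the one-dimensional blow-up solutions of \cite{Na}. For these, $U$ is bounded up to the blow-up time $T^*$, so the equations give a bounded weak limit at $T^*$, from which we restart. The convexity of $\eta^*$ preserves {\rm(iii)} across $T^*$.
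\end{remark}

The proof rests on the function
\begin{equation}\label{Lam}
\Lambda(z)=\Lambda(z;U)=\frac\rho z+qz+\frac{z^3}3 .
\end{equation}
Rational Lax functions of this kind, and their behavior on a quadrant, are familiar from dispersionless integrable hierarchies \cite{Kr,Tk}. The real roots of $\Lambda(z)=\xi$ give a kinetic representation of entropies in the spirit of \cite{LPT}. A \emph{complex} root gives an entropy whose interaction with its own conjugate has a sign. This yields the bound on $\rho^2+\rho q^2$ and replaces the missing invariant region (Sections \ref{sec:ent} and \ref{sec:est}).

In Section \ref{sec:comp} we reduce Young measures whose support may be unbounded and may meet the vacuum. The key is a one-sided inequality for the kinetic speed. It would force the normalized entropy kernel to lie in $H^1$, which is incompatible with its square-root singularity.

\begin{theorem}[Vanishing diffusion limit]\label{thm2}
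Let $d=1$. On $\R$ or on $\T=\R/\mathbb Z$, take smooth data with $\inf\rho_0>0$ and $(\rho_0-\bar\rho,\partial_x\phi_0)\in H^\infty$. Then \eqref{P} with $\varepsilon=\kappa\in(0,1]$ has a global smooth solution $(\rho^\kappa,c^\kappa)$. Every sequence $\kappa\to0$ has a subsequence along which, locally on $\R\times[0,\infty)$,
\[
\rho^\kappa\to\rho\ \text{ in }L^p\ (p<2),\qquad c^\kappa\to c\ \text{ uniformly},\qquad q^\kappa\to q\ \text{ in }L^2(\{\rho>0\}),
\]
where the limit is a global admissible solution. If $\rho_0>\frac34q_0^2$ everywhere, then $\rho>0$ a.e., and hence $\e=0$.
\end{theorem}

\begin{corollary}[Anomalous dissipation]\label{cor}
In the periodic case of Theorem \ref{thm2}, let $\bar\rho=\int_\T\rho_0$ and $\mathcal E^\kappa(t)=\int_\T\eta^*(U^\kappa(t))$. Then
\[
\lim_{T\to\infty}\limsup_{\kappa\to0}\mathcal E^\kappa(T)=0 .
\]
Consequently, for every nonconstant $U_0$ there is $T>0$ such that, for all small $\kappa$,
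\[
\int_0^T\!\!\int_\T\Big(\frac{|\partial_x\rho^\kappa|^2}{\rho^\kappa}+|\partial_xq^\kappa|^2\Big)\ge\frac1{2\kappa}\int_\T\eta^*(U_0).
\]
\end{corollary}

By the entropy identity, the left side never exceeds twice the right side, so the rate $\kappa^{-1}$ is sharp. The three results are proved in Section \ref{sec:pf}.

\begin{remark}
Theorem \ref{thm2} and its corollary answer \textbf{Q2} and \textbf{Q3} in one dimension for equal diffusivities. Our proof does not cover the limit $\kappa\to0$ with $\varepsilon=0$, because it uses that all convex entropies are dissipated. We make no claim of uniqueness, and we do not treat nonradial data for $d\ge2$.
\end{remark}

\subsection*{Notation}
Constants $C$ may vary between occurrences. We put $\xi^+=\max(\xi,0)$ and
\[
\lambda=1+\sqrt\rho+|q|,\qquad \check g(\rho,q)=g(\rho,-q).
\]
In Sections \ref{sec:ent}--\ref{sec:comp}, $x$ and $q$ are scalars. Brackets $\av{\cdot}$ denote integration against a probability measure $\nu$ on $[0,\infty)\times\R$.

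\section{Entropies}\label{sec:ent}
This section constructs the entropies used later. An \emph{entropy pair} is a real or complex pair $(\eta,F)$, smooth on $\{\rho>0\}$, with
\begin{equation}\label{pair}
F_\rho=q\eta_\rho+\eta_q,\qquad F_q=\rho\eta_\rho .
\end{equation}
Smooth solutions of \eqref{H'} then satisfy $\partial_t\eta=\partial_xF$. Examples are $(\rho,\rho q)$ and $(q,\rho)$. If $(\eta,F)$ is an entropy pair, so is its reflection $(\check\eta,-\check F)$. We shall repeatedly use gradient bounds of the form
\begin{equation}\label{grad}
|\eta_\rho|\le A(\lambda^2/\rho)^{1/8},\qquad|\eta_q|\le A\lambda .
\end{equation}

\subsection{Real entropies}
For $\rho\ge0$ let $a,b=\frac12\big(\sqrt{q^2+4\rho}\pm q\big)$, so that $ab=\rho$ and $a-b=q$. The function $\Lambda$ is strictly convex on $(0,\infty)$, and $z^2\Lambda'=(z^2+a)(z^2-b)$. Hence
\begin{equation}\label{W}
W:=\inf_{z>0}\Lambda(z)=\tfrac23\sqrt b\,(3a-b),\qquad\check W=\tfrac23\sqrt a\,(3b-a).
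\end{equation}
These are the Riemann invariants. Both are nonpositive if and only if $\rho=0$. On $\{\rho>0\}$, $W$ is strictly increasing in each of $\rho$ and $q$. Therefore $(W,\check W)$ is injective there.

For $\xi>W$ write $\{z>0:\Lambda(z)<\xi\}=(z_-,z_+)$. For $\xi\le W$ put $z_-=z_+=1$. Define
\[
h(\xi;U)=z_+-z_-,\qquad\sigma(\xi;U)=\int_{z_-}^{z_+}(q+z^2)\,dz .
\]
By dominated convergence, both are continuous on $\R\times[0,\infty)\times\R$. Since $q+z^2=\Lambda'+\rho/z^2$, we have $\sigma=\rho/z_--\rho/z_+$ for $\rho>0$, and $\sigma=\xi^+$ for $\rho=0$.

For $\xi>W$, both $z_+^3/3$ and (if $\rho>0$) $\rho/z_-$ are at most $\xi+|q|z_+$. Thus
\begin{equation}\label{roots}
z_+^2\le C\big(|q|+(\xi^+)^{2/3}\big),\qquad\frac{z_+}{z_-}\le C\,\frac{q^2+(\xi^+)^{4/3}}{\rho}.
\end{equation}
In particular, locally uniformly in $\xi$,
\begin{equation}\label{hs}
h\le C(1+|q|)^{1/2},\qquad \int_{z_-}^{z_+}|q+z^2|\,dz\le C(1+|q|)^{3/2}.
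\end{equation}

Let $f$ be smooth and vanish near $+\infty$. Set
\[
\eta_f=\int_0^\infty f(\Lambda)\,dz=-\int f'h\,d\xi,\qquad F_f=\int_0^\infty(q+z^2)f(\Lambda)\,dz=-\int f'\sigma\,d\xi .
\]
These are continuous up to $\rho=0$. For $\rho>0$ we also have $F_f=\int_0^\infty\rho z^{-2}f(\Lambda)\,dz$. Differentiating the first formula for $F_f$ in $\rho$, and this one in $q$, gives \eqref{pair}. Moreover,
\begin{equation}\label{deriv}
\begin{gathered}
\partial_\rho\eta_f=-\int f''(\xi)\log\frac{z_+}{z_-}\,d\xi,\qquad\partial_q\eta_f=-\frac12\int f''(\xi)(z_+^2-z_-^2)\,d\xi,\\
\nabla^2\eta_f[V,V]=\int_0^\infty f''(\Lambda)\Big(\frac{V_1}z+V_2z\Big)^2dz .
\end{gathered}
\end{equation}

Fix $w\in C_c^\infty(-2,2)$ with $\mathbf 1_{[-1,1]}\le w\le1$. For $R\ge1$, let $f_R''=R^{-1}w(\cdot/R)$, with $f_R=0$ on $[2R,\infty)$. Put
\[
\Q_R[V]=\frac1R\int_{\{z>0:\,|\Lambda|\le R\}}\Big(\frac{V_1}z+V_2z\Big)^2dz+\frac1R\int_{\{z>0:\,|\check\Lambda|\le R\}}\Big(\frac{V_1}z-V_2z\Big)^2dz .
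\]

\begin{lemma}\label{lem:real}
For each $R\ge1$ there is an entropy pair $(\eta_R,F_R)$, with $\eta_R$ convex, such that $\Q_R\le\nabla^2\eta_R+\nabla^2\check\eta_R$. With $A=C\log(2R)$, it satisfies \eqref{grad} and
\[
|\eta_R|\le A\lambda^2,\qquad|F_R|\le A(\rho\lambda^2)^{7/8}.
\]
\end{lemma}
\begin{proof}
We first claim that
\begin{equation}\label{claim}
\big|z_+^2-z_-^2-(3\xi^+)^{2/3}\big|\le C(\sqrt\rho+|q|).
\end{equation}
By the scaling $(\rho,q,z,\xi)\mapsto(L^2\rho,Lq,L^{1/2}z,L^{3/2}\xi)$, we may assume $\sqrt\rho+|q|=1$. For $\xi\le2$ the claim follows from \eqref{roots}. For $\xi>2$ we have $\Lambda(1)<\xi$, so $z_-<1<z_+$ and $|z_+^3-3\xi|\le3z_+$. Hence $|z_+^2-(3\xi)^{2/3}|\le|z_+^3-3\xi|/z_+\le3$. This proves \eqref{claim}.

Let $\gamma_R=\frac12\int f_R''(\xi)(3\xi^+)^{2/3}d\xi$, and define
\[
\eta_R=\eta_{f_R}-\eta_{f_R}(0,0)+\gamma_Rq,\qquad F_R=F_{f_R}-F_{f_R}(0,0)+\gamma_R\rho .
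\]
The Hessian bound follows from \eqref{deriv}. Since $\int f_R''\le4$, \eqref{claim} gives $|\partial_q\eta_R|\le C\lambda$. Since $\lambda^2\ge\rho$, \eqref{roots} gives
\[
|\partial_\rho\eta_R|\le C\log(CR^{4/3}\lambda^2/\rho)\le C\log(2R)(\lambda^2/\rho)^{1/8}.
\]
Integrating the gradient from $(0,0)$ bounds $\eta_R$. Finally, $F_R(0,q)=0$ because $\sigma(\xi;0,q)=\xi^+$. Integrating the first equation of \eqref{pair} in $\rho$ yields $|F_R|\le C\log(2R)\rho^{7/8}\lambda^{5/4}$.
\end{proof}

\subsection{Complex entropies}
\begin{lemma}\label{lem:cx}
For each $\tau\ge1$ there is a complex entropy pair $(\Theta,\Psi)$ with the following properties, where $C$ does not depend on $\tau$:
\begin{subequations}
\begin{align}
&|\Theta|\le C\rho,\qquad|\Psi|\le C\rho\lambda,\qquad|\Theta_\rho|\le C,\qquad|\Theta_q|\le C\sqrt\rho,\label{cx1}\\
&\im(\overline\Theta\Psi)\ge C^{-1}L^5\,\mathbf 1_{\{L^2\le\rho\le4L^2,\ q^2\le2\rho\}},\qquad L=\tau^{2/3},\label{cx2}\\
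&|\nabla^2\Theta[V,V]|\le C\sum_{j\ge0}2^{-j}\Q_{2^j\tau}[V]\qquad(V\in\R^2).\label{cx3}
\end{align}
\end{subequations}
\end{lemma}
\begin{proof}
Let $\xi=\tau e^{-i\pi/4}$, $\rho>0$, and $P(z)=z(\Lambda(z)-\xi)=\frac13z^4+qz^2-\xi z+\rho$. The function $\Lambda$ is real on the real axis and imaginary on the imaginary axis, and $P(0)\ne0$. So $P$ has no zero on either axis, and its number of zeros in the open first quadrant does not depend on $U$. For $q=0$ and $\rho\to\infty$, the zeros are asymptotic to those of $z^4+3\rho$. Hence there is exactly one such zero. It is simple and smooth in $U$, and we write it as $Z=|Z|e^{i\alpha}$ with $0<\alpha<\pi/2$. Define
\[
\Theta=\tau Z,\qquad\Psi=\tau\big(qZ+\tfrac13Z^3\big)=\tau(\xi-\rho/Z).
\]
We have $Z_\rho=-1/(Z\Lambda'(Z))$ and $Z_q=Z^2Z_\rho$. The two formulas for $\Psi$ then give the two equations in \eqref{pair}.

Multiply $\Lambda(Z)=\xi$ by $\overline Z$ and take imaginary parts:
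\[
\big(\rho-\tfrac13|Z|^4\big)\sin2\alpha=\tau|Z|\sin(\alpha+\pi/4)\ge\tau|Z|/\sqrt2 .
\]
Thus $|Z|^4<3\rho$ and $\tau|Z|\le\sqrt2\rho\sin2\alpha$. It follows that
\[
|\Lambda'(Z)|\ge\im\Lambda'(Z)=\big(\rho|Z|^{-2}+|Z|^2\big)\sin2\alpha\ge\frac{\tau}{\sqrt2\,|Z|}.
\]
These bounds give \eqref{cx1}. Next,
\[
\im(\overline\Theta\Psi)=\tfrac13\tau^2|Z|^4\sin2\alpha>0 .
\]
For $\tau=1$, this implies \eqref{cx2} by compactness. The general case follows from the scaling in Lemma \ref{lem:real}.

For \eqref{cx3}, put $\ell(z)=V_1/z+V_2z$. Integrating over a small circle around $Z$, we have
\[
\frac d{ds}Z(U+sV)=-\frac1{2\pi i}\oint\frac{\ell\,dz}{\Lambda+s\ell-\xi},\qquad\text{hence}\qquad
\nabla^2\Theta[V,V]=\frac\tau{2\pi i}\oint\frac{(V_1+V_2z^2)^2}{P(z)^2}\,dz .
\]
The last integrand is $O(|z|^{-4})$, and $Z$ is its only pole in the closed quadrant. So the contour can be moved to the two positive half-axes. For $y>0$ we have $\Lambda(iy)=-i\check\Lambda(y)$ and $\ell(iy)=-i(V_1/y-V_2y)$. Also $|\zeta-\xi|^2\ge\frac14(|\zeta|^2+\tau^2)$ for $\zeta$ on either axis. Therefore
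\[
|\nabla^2\Theta[V,V]|\le C\int_0^\infty\Big(\frac{\tau(V_1/y+V_2y)^2}{\Lambda(y)^2+\tau^2}+\frac{\tau(V_1/y-V_2y)^2}{\check\Lambda(y)^2+\tau^2}\Big)dy .
\]
A dyadic decomposition in $|\Lambda|/\tau$ and $|\check\Lambda|/\tau$ gives \eqref{cx3}.
\end{proof}

\section{A priori estimates}\label{sec:est}
Here we gain integrability over the entropy bound. The argument is local and allows source terms, so that it also covers radial solutions.

Let $I$ be a bounded open interval and $0<\kappa\le1$. Let $U$ be a smooth solution on $\overline I\times[0,T]$, with $\rho>0$, of
\begin{equation}\label{V}
\rho_t=(\rho q)_x+\kappa\rho_{xx}+S_1,\qquad q_t=\rho_x+\kappa q_{xx}+S_2 .
\end{equation}
Put $D=\kappa(\rho_x^2/\rho+q_x^2)$, and assume that
\begin{subequations}\label{hyp}
\begin{align}
&\sup_{t\le T}\int_I\lambda^2+\int_0^T\!\!\int_ID\le M,\label{h1}\\
&|S_1|\le M(\rho\lambda+\kappa|\rho_x|),\qquad\int_0^T\!\!\int_I\lambda|S_2|\le M.\label{h2}
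\end{align}
\end{subequations}
In this section, constants depend only on $M$, on the intervals, and on an upper bound for $T$.

We have $\kappa\lambda_x^2\le CD$ and $\|\lambda\|_\infty^2\le C\|\lambda\|_2\|\lambda\|_{H^1}$. So \eqref{h1} alone implies
\begin{equation}\label{GN}
\kappa\iint\lambda^6\le C,\qquad\kappa\iint\lambda^4\le C\sqrt\kappa,\qquad\iint\lambda\sqrt{\kappa D}\le C\sqrt\kappa .
\end{equation}
Every entropy pair satisfies
\begin{equation}\label{id}
\partial_t\eta=\partial_x(F+\kappa\partial_x\eta)-\kappa\nabla^2\eta[U_x,U_x]+\nabla\eta\cdot S .
\end{equation}
If $\eta$ obeys \eqref{grad}, then
\begin{equation}\label{src}
|\nabla\eta\cdot S|\le CA\big((\rho\lambda^2)^{7/8}+\lambda\sqrt{\kappa D}+\lambda|S_2|\big).
\end{equation}

We use the classical interaction estimate for two balance laws; see \cite{GP}.

\begin{lemma}\label{lem:int}
Let $u_i,G_i,g_i$ be smooth and compactly supported in $x$, with $\partial_tu_i=\partial_xG_i+g_i$ and $\sup_t\|u_i\|_{L^1}\le K$ for $i=1,2$. Then
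\[
\Big|\iint(u_1G_2-u_2G_1)\Big|\le2K^2+K\iint(|g_1|+|g_2|).
\]
\end{lemma}
\begin{proof}
Differentiate $\iint_{x<y}u_1(x,t)u_2(y,t)\,dx\,dy$ in $t$ and integrate over $[0,T]$.
\end{proof}

\begin{proposition}[Higher integrability]\label{prop:hi}
For every interval $I'\Subset I$ and all $R\ge1$,
\[
\int_0^T\!\!\int_{I'}\rho\lambda^2\le C,\qquad\kappa\int_0^T\!\!\int_{I'}\Q_R[U_x]\le C\log(2R).
\]
\end{proposition}
\begin{proof}
For $0\le s\le1$, let $I_s$ be the neighborhood of $I'$ of radius $\frac s2\operatorname{dist}(I',\partial I)$. Put $X(s)=\int_0^T\int_{I_s}\rho\lambda^2$, which is finite because $U$ is smooth. Fix $s<s'$, and set
\[
\delta=s'-s,\qquad Y=\delta^{-2}(1+X(s'))^{7/8}.
\]
Each cutoff $\zeta(x)\in[0,1]$ below satisfies $|\zeta'|^2+|\zeta''|\le C\delta^{-2}$. By H\"older's inequality, $\int_0^T\int_{I_{s'}}(\rho\lambda^2)^{7/8}\le CX(s')^{7/8}$.

\textbf{Step 1.} Let $\zeta=1$ on $I_{s+2\delta/3}$, with support in $I_{s'}$. Test \eqref{id} for $\eta_R$ and for $\check\eta_R$ against $\zeta$. Lemma \ref{lem:real}, \eqref{GN} and \eqref{src} give
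\begin{equation}\label{s1}
\kappa\int_0^T\!\!\int_{I_{s+2\delta/3}}\Q_R[U_x]\le C\log(2R)\,Y .
\end{equation}

\textbf{Step 2.} Let $\zeta=1$ on $I_{s+\delta/3}$, with support in $I_{s+2\delta/3}$. Take $(\Theta,\Psi)$ from Lemma \ref{lem:cx}. Then $u=\zeta\Theta$ and $G=\zeta(\Psi+\kappa\Theta_x)$ satisfy $\partial_tu=\partial_xG+g$, where
\[
g=-\zeta'(\Psi+\kappa\Theta_x)+\zeta\big(\nabla\Theta\cdot S-\kappa\nabla^2\Theta[U_x,U_x]\big).
\]
By \eqref{cx1}, we have $\|u(t)\|_{L^1}\le C$, $|\Psi|\le C(\rho\lambda^2)^{7/8}$ and $\kappa|\Theta_x|\le C\sqrt{\kappa\rho D}$, and $\Theta$ obeys \eqref{grad} with $A=C$. Together with \eqref{cx3} and \eqref{s1}, this gives $\iint|g|\le C\log(2\tau)Y$. Moreover, $\kappa|\Theta||\Theta_x|\le C(\kappa\lambda^6+D)$ has bounded integral by \eqref{GN}. Lemma \ref{lem:int}, applied to the real and imaginary parts of $u$, now yields
\[
\iint\zeta^2\im(\overline\Theta\Psi)\le C\log(2\tau)\,Y .
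\]
By \eqref{cx2}, the set $\{L^2\le\rho\le4L^2,\ q^2\le2\rho\}$ has measure at most $CL^{-5}\log(2L)Y$ in $I_{s+\delta/3}\times(0,T)$. Multiplying by $L^4$ and summing over $L=1,2,4,\dots$, we obtain
\begin{equation}\label{s2}
\int_0^T\!\!\int_{I_{s+\delta/3}}\rho^2\,\mathbf 1_{\{q^2\le2\rho\}}\le CY .
\end{equation}

\textbf{Step 3.} Let $\zeta=1$ on $I_s$, with support in $I_{s+\delta/3}$. Apply Lemma \ref{lem:int} to
\[
u_1=\zeta q,\quad G_1=\zeta(\rho+\kappa q_x),\qquad u_2=\zeta\rho,\quad G_2=\zeta(\rho q+\kappa\rho_x).
\]
The corresponding sources have integral at most $CY$. Also $\kappa|q\rho_x-\rho q_x|\le C(\kappa\lambda^4+D)$. Hence
\[
\iint\zeta^2(\rho q^2-\rho^2)\le CY .
\]
We combine this with \eqref{s2} and the pointwise inequality
\[
\rho^2+\rho q^2\le3(\rho q^2-\rho^2)+4\rho^2\,\mathbf 1_{\{q^2\le2\rho\}}.
\]
The result is $X(s)\le CY$. By Young's inequality,
\[
X(s)\le\tfrac12X(s')+C(s'-s)^{-16}.
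\]
Iterating along $s_k=1-\theta^k$, with $2^{-1/16}<\theta<1$, gives $X(0)\le C$. The same bound holds on any larger interval compactly contained in $I$. The second assertion then follows from \eqref{s1}.
\end{proof}

\section{Compactness}\label{sec:comp}
We first classify the measures that satisfy Tartar's commutation relation, and then apply the classification to solutions of \eqref{V}. In this section, a subscript $i=1,2$ on a function of $\xi$ denotes its value at $\xi_i$.

\subsection{Reduction of Young measures}
For $\xi>W$ and $\xi\ne0$, define the kinetic speed $v=\sigma/h$ and put $\omega=h\sqrt{\partial_\xi v}$. For $\xi\le W$ put $\omega=0$.

\begin{lemma}\label{lem:ker}
For each $U$, the function $\omega$ is well defined and continuous in $\xi\ne0$. It is positive for $\xi>W$, except when $\rho=0$ and $\xi<0$. Moreover:
\begin{itemize}
\item[(a)] $\omega^2\le h\sigma/|\xi|$.
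\item[(b)] If $\rho>0$, then $\omega^2/(\xi-W)$ has a positive limit as $\xi\downarrow W$.
\item[(c)] If $\xi_1<\xi_2$ have the same sign, then
\[
0\le h_1\sigma_2-h_2\sigma_1\le\frac{|\xi_2^2-\xi_1^2|}{2\sqrt{\xi_1\xi_2}}\,\omega_1\omega_2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
If $\rho=0$ and $\xi<0$, then $\sigma=\omega=0$ and there is nothing to prove. In the other cases let $\xi>W$ and $s=z_++z_-$. For $\rho>0$ we have $z_+z_-=\rho/v$. For $\rho=0<\xi$ we have $z_-=0$ and $v=\xi/z_+$. In both cases
\[
z^4+3qz^2-3\xi z+3\rho=(z^2-sz+\rho/v)(z^2+sz+3v).
\]
Put $y=3v+\rho/v$. Comparing coefficients gives
\[
s^2=y-3q,\qquad3\xi=(3v-\rho/v)s,\qquad h^2=s^2-\frac{4\rho}v=\frac{3(v-a)(v+b)}v .
\]
Hence $v>a$, and $\xi=\Xi(v):=\frac13(3v-\rho/v)\sqrt{y-3q}$. The function $\Xi$ is smooth on $(a,\infty)$. If $\rho>0$, it is smooth up to $v=a$, with $\Xi(a)=W$. We compute
\[
3v\,\Xi'(v)=ys+\frac{(3v-\rho/v)^2}{2s}\ge ys .
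\]
Since $ys>0$ and $ys\ge3|\xi|$, the speed $v$ is smooth in $\xi$ and $0<\partial_\xi v\le v/|\xi|$. This gives continuity, positivity and (a). The formula for $h^2$ gives (b).

For (c), we may assume $\xi_1>W$, so that $h_1\sigma_2-h_2\sigma_1=h_1h_2(v_2-v_1)$. We use the familiar inequality for maps with negative Schwarzian derivative,
\begin{equation}\label{schw}
\Big(\frac{G(x_2)-G(x_1)}{x_2-x_1}\Big)^2\ge G'(x_1)G'(x_2),
\end{equation}
which is preserved by composition of monotone maps. We verify it directly for the two factors of
\[
9\,\Xi(v)^2=\Pi(y(v)),\qquad\Pi(y)=(y^2-12\rho)(y-3q).
\]
On $[v_1,v_2]$, the derivative $y'=(3v-\rho/v)/v$ has the sign of $\xi$, so $y$ is monotone. For $G=y$, the two sides of \eqref{schw} differ by $3\rho(1/v_1-1/v_2)^2\ge0$.

Next, $\Pi'(y)y'=18\,\Xi\,\Xi'$ shows that $\Pi'>0$ between $y_1$ and $y_2$. The cubic $\Pi$ has only real roots, hence so does $\Pi'$, and $\log\Pi'$ is concave on this interval. By Jensen's inequality, the mean of $\Pi'$ over the interval is at least $\sqrt{\Pi'(y_1)\Pi'(y_2)}$.

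Thus \eqref{schw} holds for $G=\Xi^2$, that is,
\[
\frac{|\xi_2^2-\xi_1^2|}{v_2-v_1}\ge\frac{2\sqrt{\xi_1\xi_2}}{\sqrt{(\partial_\xi v)_1(\partial_\xi v)_2}} .
\]
This is (c).
\end{proof}

\begin{lemma}[Reduction]\label{lem:red}
Let $\nu$ be a probability measure on $[0,\infty)\times\R$ with $\av{q^2}<\infty$. Suppose that $\nu$ and its image under $q\mapsto-q$ both satisfy
\begin{equation}\label{tartar}
\av{h_1\sigma_2-h_2\sigma_1}=\av{h_1}\av{\sigma_2}-\av{h_2}\av{\sigma_1}\qquad\text{for all }\xi_1,\xi_2\in\R .
\end{equation}
Then $\nu$ is a Dirac mass or is concentrated on $\{\rho=0\}$.
\end{lemma}
\begin{proof}
Let $m\in[-\infty,\infty)$ be the $\nu$-essential infimum of $W$. Let $J=(\max(m,0),\infty)$. If $m<0$ and $\nu\{\rho=0\}=0$, we also allow $J=(m,0)$.

\textbf{Step 1.} We show that $\nu\{W\in J\}=0$. By \eqref{hs} and Lemma \ref{lem:ker}, the functions $\av h$ and $\av{\omega^2}$ are continuous and positive on $J$. Put $\bar v=\av\sigma/\av h$. Then \eqref{tartar} reads
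\[
\av{h_1}\av{h_2}(\bar v_2-\bar v_1)=\av{h_1\sigma_2-h_2\sigma_1}.
\]
As in \cite{LPT}, we divide by $\xi_2-\xi_1$ and pass to the diagonal. The integrand tends to $\omega^2$ pointwise, and it is dominated by $C(1+q^2)$ by (a) and (c). Hence $\bar v\in C^1(J)$ and $\bar v'=\av{\omega^2}/\av h^2>0$.

Let $g=\log\bar v'$ and $u=\omega/\av{\omega^2}^{1/2}$, so that $\av{u^2}=1$. With $\xi_1=\xi-\delta$ and $\xi_2=\xi+\delta$, (c) gives
\[
\av{u_1u_2}\ge\Big(1-\frac{\delta^2}{\xi^2}\Big)^{1/2}\frac{\bar v_2-\bar v_1}{2\delta\sqrt{\bar v_1'\bar v_2'}} .
\]
Using $1-x\le-\log x$ and Jensen's inequality, we obtain
\[
\frac12\av{(u_2-u_1)^2}\le-\frac12\log\Big(1-\frac{\delta^2}{\xi^2}\Big)+\frac{g(\xi-\delta)+g(\xi+\delta)}2-\frac1{2\delta}\int_{\xi-\delta}^{\xi+\delta}g .
\]
Integrate in $\xi$ against $0\le\psi\in C_c^\infty(J)$, and transfer the translations from $g$ to $\psi$. Since $g$ is continuous and $\psi$ is smooth, the right side becomes $O(\delta^2)$. By Fatou's lemma, along a sequence $\delta\to0$,
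\[
\liminf\int\psi(\xi)\,\frac{|u(\xi+\delta;U)-u(\xi-\delta;U)|^2}{\delta^2}\,d\xi<\infty\qquad\text{for $\nu$-a.e. }U .
\]
Using countably many $\psi$, we conclude that $u(\cdot;U)\in H^1_\loc(J)$ for $\nu$-a.e.\ $U$.

Suppose such a state has $W(U)\in J$. By the choice of $J$ we may take $\rho>0$. Since $u(W;U)=0$,
\[
u(\xi;U)^2\le(\xi-W)\int_W^\xi|\partial_\xi u|^2=o(\xi-W)\qquad\text{as }\xi\downarrow W .
\]
This contradicts (b), and Step 1 is complete.

\textbf{Step 2.} By Step 1, either $W\le0$ a.e., or $W$ equals a positive constant a.e. The same holds for $\check W$. If both are nonpositive, then $\nu$ is concentrated on $\{\rho=0\}$.

Otherwise we may assume, by symmetry, that $\check W$ is a positive constant. Then $\nu\{\rho=0\}=0$. If $m\ge0$, then $W=m$ a.e., and $\nu$ is a Dirac mass because $(W,\check W)$ is injective.

If $m<0$, the two choices of $J$ give $W\in\{m,0\}$ a.e. So $m$ is finite, and $\nu$ has an atom of mass $\theta>0$ with $W=m$, while $W=0$ on the rest. For $m<\xi_1<\xi_2<0$, only this atom contributes to \eqref{tartar}, which becomes
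\[
\theta\,h_1h_2(v_2-v_1)=\theta^2h_1h_2(v_2-v_1).
\]
Since $v$ is strictly increasing, $\theta=1$.
\end{proof}

\subsection{Strong convergence}
We use the div--curl lemma in the form of Conti, Dolzmann and M\"uller \cite{CDM}. Suppose that $A_n\rightharpoonup A$ and $B_n\rightharpoonup B$ in $L^2$ of a rectangle, that $A_n\cdot B_n$ is equi-integrable, and that $\operatorname{div}A_n$ and $\operatorname{curl}B_n$ converge in $(W_0^{1,\infty})^*$. Then $A_n\cdot B_n\rightharpoonup A\cdot B$ in $L^1$.

\begin{proposition}\label{prop:comp}
Let $U^n$ solve \eqref{V} with $\kappa_n\to0$, and satisfy \eqref{hyp} with a fixed $M$. Assume that $\iint\lambda^n|S_2^n|\to0$ and that $q^n(\cdot,0)^2$ is equi-integrable. Then there are a subsequence and a limit $U$ such that, on $I'\times(0,T)$ for every $I'\Subset I$,
\begin{gather*}
\rho^n\to\rho\ \text{ in }L^p\ (p<2),\qquad q^n\rightharpoonup q\ \text{ in }L^2,\qquad q^n\to q\ \text{ in }L^2(\{\rho>0\}),\\
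\rho^nq^n\to\rho q\ \text{ and }\ F^*(U^n)\to F^*(U)\ \text{ in }L^1,\qquad\eta^*(U^n)\rightharpoonup\eta^*(U)+\e\ \text{ in }L^1 .
\end{gather*}
Here $\e\ge0$ vanishes a.e.\ on $\{\rho>0\}$, and $\rho\lambda^2\in L^1(I'\times(0,T))$.
\end{proposition}
\begin{proof}
By \eqref{h1}, a subsequence generates a Young measure $\nu_{x,t}$ consisting of probability measures with $\av{\rho+q^2}<\infty$ a.e.

\textbf{Step 1: the commutation relation.} Let $f\in C_c^\infty(-R,R)$. The set $\{z>0:|\Lambda|\le R\}$ has measure at most $1+2\sqrt{2R}$. Indeed, $\Lambda''\ge2$ on $[1,\infty)$, and there the set consists of at most two intervals on which $\Lambda$ is monotone. Together with \eqref{roots} and \eqref{deriv}, this gives
\[
|\eta_f|\le C_f,\qquad|F_f|\le C_f(1+|q|),\qquad|\partial_x\eta_f|^2+|\nabla^2\eta_f[U_x,U_x]|\le C_f\Q_R[U_x],
\]
as well as \eqref{grad} with $A=C_f$.

By \eqref{id}, \eqref{src} and Proposition \ref{prop:hi}, the sequence $\partial_t\eta_f(U^n)-\partial_xF_f(U^n)$ is the sum of one that tends to zero in $H^{-1}$ and one that is bounded in $L^1$. It is therefore precompact in $W^{-1,p}(I'\times(0,T))$ for $1<p<2$. For two such functions $f$ and $\tilde f$, the product $\eta_fF_{\tilde f}-\eta_{\tilde f}F_f$ is bounded in $L^2$. The div--curl lemma gives, for a.e.\ $(x,t)$,
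\[
\av{\eta_fF_{\tilde f}-\eta_{\tilde f}F_f}=\av{\eta_f}\av{F_{\tilde f}}-\av{\eta_{\tilde f}}\av{F_f}.
\]
Let $f$ and $\tilde f$ increase to $\mathbf 1_{(-\infty,\xi_1)}$ and $\mathbf 1_{(-\infty,\xi_2)}$ along sequences. By \eqref{hs} and dominated convergence, \eqref{tartar} holds a.e.\ for all rational $\xi_1,\xi_2$. By continuity it holds for all $\xi_1,\xi_2$. The reflected pairs give the same relation for the reflected measure.

Lemma \ref{lem:red} now shows that $\rho^n\to\rho$ in measure, and that $q^n\to q$ in measure on $\{\rho>0\}$. On $\{\rho=0\}$, both $\rho^nq^n$ and $F^*(U^n)$ tend to zero in measure, since $q^n$ is bounded in $L^2$. We have
\begin{equation}\label{flux}
\rho|q|+|F^*|\le C(\rho\lambda^2)^{7/8}.
\end{equation}
So Proposition \ref{prop:hi}, Vitali's theorem and Fatou's lemma give the claims on $\rho^n$, on the fluxes, and on $\rho\lambda^2$.

\textbf{Step 2: equi-integrability of $(q^n)^2$.} For $K\ge1$, let $f$ be the function $f_R$ with $R=1$, evaluated at $\xi+K+2$. Then $f$ is convex and
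\[
2(-K-3-\xi)^+\le f(\xi)\le C(-K-\xi)^+ .
\]
Where $f(\Lambda)\ne0$, we have $q<0$, $z^2\le3|q|$, and $K\le|\Lambda|\le\min(|q|z,|q|^{3/2})$. So $\eta_f$ and $F_f$ vanish unless $|q|\ge K^{2/3}$. By \eqref{roots} and \eqref{deriv}, with constants independent of $K$,
\[
0\le\eta_f\le Cq^2,\qquad0\le F_f=\int\rho z^{-2}f(\Lambda)\,dz\le C(\rho\lambda^2)^{7/8},
\]
and \eqref{grad} holds with $A=C$.

Test \eqref{id} against a cutoff. The set $\{|q^n|\ge K^{2/3}\}$ has measure at most $CK^{-4/3}$. Hence Proposition \ref{prop:hi}, \eqref{GN} and \eqref{src} yield
\begin{equation}\label{ei}
\limsup_{n\to\infty}\ \sup_{t\le T}\int_{I'}(\eta_f+\check\eta_f)(U^n)\le C\sup_n\int_{\{|q^n(\cdot,0)|\ge K^{2/3}\}}q^n(\cdot,0)^2+CK^{-1/6}.
\end{equation}
The right side tends to zero as $K\to\infty$.

If $q\le-C_0(K^{2/3}+\sqrt\rho)$ with $C_0$ large, then $\Lambda\le-\frac14|q|^{3/2}$ for $\frac12\sqrt{|q|}\le z\le\sqrt{|q|}$, and so $\eta_f\ge C^{-1}q^2$. Thus, for all $U$,
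\[
q^2\le C\big(\eta_f+\check\eta_f+K^{4/3}+\rho\big).
\]
Since $\rho^n$ is bounded in $L^2$, \eqref{ei} shows that $(q^n)^2$ is equi-integrable. The remaining claims follow, with $\e=\frac12(\av{q^2}-\av q^2)$.
\end{proof}

\section{Global existence and the vanishing diffusion limit}\label{sec:pf}
We apply the preceding results to
\begin{equation}\label{app}
\partial_t\rho=\nabla\cdot(\rho q)+\kappa\Delta\rho,\qquad\partial_tq=\nabla\rho+\kappa\Delta q-\beta\kappa\nabla|q|^2 .
\end{equation}
For $d=1$, the domain is $\R$ or $\T$, and $\beta\ge0$. For $d\ge2$, we take $\beta=0$ and radial solutions on $\{|x|>r_0\}$, with $\partial_r\rho=0$ and $q=0$ at $|x|=r_0$.

\begin{lemma}\label{lem:visc}
Let $\inf\rho_0>0$ and $U_0-(\bar\rho,0)\in H^\infty$. If $d\ge2$, assume that $U_0=(\bar\rho,0)$ near $|x|=r_0$. Then \eqref{app} has a global smooth solution with $\rho>0$ and $U-(\bar\rho,0)\in C([0,\infty);H^1)$. With $D=\kappa(|\nabla\rho|^2/\rho+|\nabla q|^2)$, it satisfies
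\begin{equation}\label{en}
\partial_t\eta^*+D=\nabla\cdot\big(F^*+\kappa\nabla\eta^*-\tfrac23\beta\kappa|q|^2q\big),\qquad
\int\eta^*(U(t))+\int_0^t\!\!\int D=\int\eta^*(U_0).
\end{equation}
\end{lemma}
\begin{proof}
In all cases the one-dimensional inequality $\|u\|_\infty^2\le C\|u\|_2\|u\|_{H^1}$ is available. So the nonlinearity is locally Lipschitz from $H^1$ to $L^2$. The standard theory of semilinear parabolic systems gives a smooth solution as long as the $H^1$ norm stays finite. The maximum principle keeps $\inf\rho$ positive.

Identity \eqref{en} is a direct computation, and its flux vanishes at $|x|=r_0$. It bounds $q$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence in $L^4_tL^\infty_x$, on bounded time intervals. Testing the first equation with $\rho-\bar\rho$ gives
\[
\frac d{dt}\|\rho-\bar\rho\|_2^2+\kappa\|\nabla\rho\|_2^2\le C_\kappa\big(\|q\|_\infty^2\|\rho-\bar\rho\|_2^2+\|q\|_2^2\big).
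\]
So $\rho$ is also bounded in $L^4_tL^\infty_x$. Testing with $-\Delta U$ gives
\[
\frac d{dt}\|\nabla U\|_2^2\le C_\kappa(1+\|U\|_\infty^2)\|U-(\bar\rho,0)\|_{H^1}^2,
\]
and Gr\"onwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1: approximation.} Truncate $\rho_0$ to $[\bar\rho/n,n\bar\rho]$ and $q_0$ to $\{|q|\le n\}$. Replace the result by $(\bar\rho,0)$ outside $\{1/n<|x|<n\}$. These operations do not increase $\eta^*$. After a sufficiently fine mollification, in the radial variable if $d\ge2$, we obtain smooth data $U_0^n$ with $\rho_0^n>0$ such that
\[
U_0^n\to U_0\ \text{ in }L^1_\loc\times L^2_\loc,\qquad\eta^*(U_0^n)\to\eta^*(U_0)\ \text{ in }L^1_\loc,\qquad\int\big(\eta^*(U_0^n)-\eta^*(U_0)\big)^+\le\frac1n .
\]
Let $U^n$ solve \eqref{app} with $\beta=0$, $\kappa=1/n$ and $r_0=1/(4n)$. If $d\ge2$, extend it by $(\bar\rho,0)$ to $\{|x|<r_0\}$.

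In the radial variable, \eqref{app} is \eqref{V} with
\[
S_1=\frac{d-1}r(\rho q+\kappa\rho_r),\qquad S_2=\kappa(d-1)\Big(\frac qr\Big)_r .
\]
For $d=1$ these sources vanish. On intervals away from the origin, \eqref{h1} therefore implies \eqref{h2} with a larger $M$, and also $\iint\lambda|S_2|\le C\sqrt\kappa$.

\textbf{Step 2: a uniform local entropy bound.} Fix $T>0$, let $L_0\ge\max(T,1)$, and define
\[
N(t)=\sup_{L\ge L_0}\ \sup_{s\le t}\ L^{-d}\Big(\int_{B_L}\eta^*(U^n(s))+\int_0^s\!\!\int_{B_L}D\Big).
\]
For each $n$, this is a finite continuous function of $t$.

For $L\ge L_0$, the function $U^n(Lx,Lt)$ solves \eqref{app} with diffusivity $\kappa/L$. On $\{\frac12<|x|<3\}\times[0,t/L]$ it satisfies \eqref{h1} with $M=C(1+N(t))$. By Proposition \ref{prop:hi}, \eqref{flux} and H\"older's inequality,
\[
L^{-d-1}\int_0^t\!\!\int_{\{L<|x|<2L\}}|F^*(U^n)|\le\Gamma(N(t))\,(T/L_0)^{1/8}\qquad(t\le T).
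\]
Here $\Gamma$ is nondecreasing and independent of $n$, $T$, $L$ and $L_0$.

Test \eqref{en} against a standard cutoff equal to $1$ on $B_L$ and supported in $B_{2L}$. The term $\kappa\Delta\eta^*$ contributes at most $CN(t)T/L_0$ after division by $L^d$. Enlarging $\Gamma$, we get
\[
N(t)\le C_0+\Gamma(N(t))\,(T/L_0)^{1/8},\qquad N(0)\le C_0,
\]
where $C_0$ depends only on $d$ and \eqref{data}. Choose $L_0$ so large that $\Gamma(C_0+1)(T/L_0)^{1/8}<1$. By continuity, $N(T)\le C_0+1$ for all $n$.

\textbf{Step 3: passage to the limit.} Proposition \ref{prop:comp} and a diagonal argument give a limit $U$ on $\Omega\times[0,\infty)$ satisfying (i). The diffusion terms vanish in the sense of distributions. So $U$ solves \eqref{H'} in $\Omega$ with data $U_0$, and \eqref{en} gives (iii) and the global entropy inequality. For $d=1$, this includes \eqref{weak}.

Let $d\ge2$. Since $U$ is radial, we may replace $\varphi$ in \eqref{weak} by its spherical mean $\tilde\varphi(r,t)$. Test the equation for $\rho^n$ against $\tilde\varphi(\max(|x|,\delta),t)$. The boundary flux is zero, and the flux integral involves only $\{|x|>\delta\}$. By Step 2, $\rho^n\log\rho^n$ is bounded in $L^1$ near the origin, so $\rho^n$ is equi-integrable there. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{weak}.

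Finally, put $\phi=\phi_0+\int_0^t\rho\,ds$. The second equation of \eqref{H'} gives $\nabla\phi=q$ in $\Omega$. For $d\ge2$ a point is removable for $W^{1,1}$, so this holds in $\R^d$. The function $\phi$ is Lipschitz in $t$ with values in $L^1_\loc$, and it is locally bounded in $t$ with values in $H^1_\loc$. On $\Omega$ it depends on one space variable, so it is jointly continuous by interpolation. Hence $c$ is continuous and positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\varepsilon=\kappa$, the equation for $c$ is equivalent to
\begin{equation}\label{phi}
\partial_t\phi=\rho+\kappa q_x-\beta\kappa q^2,\qquad\beta=1/\chi .
\end{equation}
So \eqref{P} is equivalent to \eqref{app} together with \eqref{phi}, and Lemma \ref{lem:visc} gives the global solution.

Identity \eqref{en} gives \eqref{h1} on each bounded interval. We have $S_1=0$ and $S_2=-2\beta\kappa qq_x$, and \eqref{GN} yields
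\begin{equation}\label{S2}
\kappa\iint\lambda^2|q_x|\le\Big(\kappa\iint\lambda^4\Big)^{1/2}\Big(\iint D\Big)^{1/2}\le C\kappa^{1/4}.
\end{equation}
Hence Proposition \ref{prop:comp} applies. The terms containing $\beta$ in \eqref{app} and \eqref{en} vanish in the limit by \eqref{GN}, so the limit is admissible, as in the preceding proof. By \eqref{phi}, $\phi^\kappa\to\phi$ in $L^1_\loc$, locally uniformly in $t$. Since $\partial_x\phi^\kappa$ is bounded in $L^\infty_tL^2_x$, the convergence is locally uniform.

Suppose now that $\rho_0>\frac34q_0^2$. By \eqref{W}, $W(U_0)>0$ everywhere. The data are periodic or tend to $(\bar\rho,0)$, so $\inf W(U_0)>\xi_0$ for some $\xi_0>0$. Let $f$ be the function $f_R$ with $R=1$, evaluated at $2\xi/\xi_0$. Then $\eta_f\ge0$ is convex, $\eta_f(U_0)=0$, and $\eta_f>0$ on $\{\rho=0\}$. Also $|\partial_q\eta_f|\le C(1+|q|)$.

Integrate \eqref{id} over $\R$ or $\T$. Using \eqref{en} and the Gagliardo--Nirenberg inequality as in \eqref{S2}, we get
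\[
\sup_{t\le T}\int\eta_f(U^\kappa(t))\le C\kappa\iint(|q|+q^2)|q_x|\le C\kappa^{1/4}.
\]
The Young measure therefore gives no mass to $\{\rho=0\}$, and $\rho>0$ a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the scaling argument of Chen and Frid \cite{CF}. Suppose the first assertion fails. Since $\mathcal E^\kappa$ is nonincreasing, there are $\delta>0$ and $\kappa_n\le n^{-4}$ with $\mathcal E^{\kappa_n}(t)\ge\delta$ for $0\le t\le n$.

Put $U^n(x,t)=U^{\kappa_n}(nx,nt)$ on $(-1,2)\times[0,1]$. It solves \eqref{V} with diffusivity $\kappa_n/n$, with $S_1=0$, and with $S_2=-2\beta\kappa_nq^nq^n_x$. By periodicity and \eqref{en}, \eqref{h1} holds uniformly in $n$. By \eqref{S2},
\[
\iint\lambda^n|S_2|\le Cn(\kappa_n/n)^{1/4}\le Cn^{-1/4}.
\]
The initial values are uniformly bounded, so Proposition \ref{prop:comp} applies.

The function $U^n$ has period $1/n$ in $x$, and its spatial mean is $(\bar\rho,0)$ at all times. So the limit is the constant state $(\bar\rho,0)$, and $\e=0$ because $\bar\rho>0$. Along a subsequence,
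\[
\delta\le\int_0^1\mathcal E^{\kappa_n}(nt)\,dt=\int_0^1\!\!\int_0^1\eta^*(U^n)\longrightarrow0,
\]
which is a contradiction. The second assertion follows from the first and \eqref{en}.
\end{proof}

\end{document}
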